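# Dirichlet heat kernels with the exact Gaussian factor in non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the Dirichlet heat kernel of a domain $D\subset\mathbb R^n$ from both sides, keeping the exact factor $e^{-d_D(x,y)^2/4t}$, where $d_D$ is the geodesic distance. The logarithm of the remaining factor is described by one geometric functional. For every simply connected planar domain, every convex domain and, more generally, every domain exhausted by Lipschitz CAT(0) domains, the estimates hold for all times and all points, with constants depending only on the dimension. For arbitrary bounded or exterior Lipschitz domains they hold for small times up to logarithmic factors. As an application, we find the order of the diffraction term behind any planar Lipschitz graph. Every exponent between $0$ and Buslaev's exponent $1/3$ occurs.

## 1. Introduction

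Let $p_D(t,x,y)$ be the Dirichlet heat kernel of $\Delta$ in a domain $D\subset\mathbb R^n$, $n\ge2$, and let $p=p_{\mathbb R^n}$. Write $\delta$ for the distance to $\partial D$, and $d_D(x,y)$ for the infimum of the lengths of arcs joining $x$ and $y$ in $D$. Varadhan [Va] showed that $d_D$ governs the exponential behaviour of $p_D$. It is therefore natural to write
$$p_D=q_D\,e^{-\Xi_D},\qquad q_D(t,x,y)=(4\pi t)^{-n/2}e^{-d_D(x,y)^2/4t},$$
and to ask for the size of $\Xi_D(t,x,y)$.

The general two-sided estimates do not answer this question. They include those of Zhang [Zh] for $\mathcal C^{1,1}$ domains, and those of Gyrya and Saloff-Coste [GS] and Lierl and Saloff-Coste [LS] for inner uniform domains. These describe the boundary decay precisely, but their Gaussian constants differ on the two sides, which leaves an error of order $d_D^2/t$ in $\Xi_D$. Bounds with the exact exponent go back to van den Berg [B1, B2]. Sharp estimates were obtained by Małecki and Serafin [MS] for the ball, and by Serafin [Se] for a class of strictly convex $\mathcal C^{1,1}$ domains and bounded times.

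The non-convex case is singled out in [Se] as an open direction, because a new exponential term appears there. Buslaev [Bu] predicted that $\Xi_D$ is of order $t^{-1/3}$ in the shadow of a smooth strictly convex obstacle. Asymptotic formulae of this kind, for Neumann or Dirichlet conditions, were proved in [IK, Hs, Har] under smoothness and non-degeneracy assumptions. See [OV] for a related one-dimensional problem.

Our answer is expressed by the following functional. Let $\mathcal I$ be the family of closed dyadic intervals contained in $(0,1)$. For $\gamma:[0,1]\to\overline D$ put $\delta_\gamma(I)=\min_{s\in I}\delta(\gamma(s))$, and define
$$\mathcal B_D(t,x,y)=\inf_\gamma\left\{\frac1{4t}\Big(\int_0^1|\dot\gamma|^2ds-d_D(x,y)^2\Big)+\sum_{I\in\mathcal I}\exp\Big(-\frac{\delta_\gamma(I)^2}{t|I|}\Big)\right\}.\tag{1.1}$$
The infimum is over $H^1$ paths in $D$ from $x$ to $y$. The first term is the energy of the path in excess of that of a geodesic. The second essentially counts the time intervals on which the path leaves no room for Brownian fluctuations.

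We call $D$ a *Hadamard domain* if it is an increasing union of bounded Lipschitz domains whose closures are CAT(0) in the length metric. This class contains:

- all convex domains;
- all simply connected planar domains (exhaust by analytic Jordan domains and use [Bi]);
- all bounded smooth simply connected domains with at most one negative principal curvature at each boundary point [AKP, Section 4.3], for example the mean convex ones in $\mathbb R^3$.

The first main result (Theorem 5.1) says that there are constants $A,C$, depending only on $n$, such that in every Hadamard domain
$$q_D(t,x,y)\,e^{-C\,\mathcal B_D(At,x,y)}\le p_D(t,x,y)\le q_D(t,x,y)\,e^{-\mathcal B_D(t/A,x,y)/C}\tag{1.2}$$
for all $t>0$ and $x,y\in D$. The domain may be unbounded and its boundary may be fractal.

The second (Theorem 5.2) needs no curvature or topological assumption, so geodesics may branch and focus. In every Lipschitz domain with compact boundary, for $t\le1$ and $x,y$ in a bounded set,
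$$\frac{\mathcal B_D(At,x,y)}{CL^3}-CL\le\Xi_D(t,x,y)\le C\,\mathcal B_D(At,x,y),\qquad L=\log\Big(e+\frac1t+\frac1{\delta(x)}+\frac1{\delta(y)}\Big).\tag{1.3}$$

The functional can be computed. In a convex domain it reduces to an integral along the chord (Proposition 5.4). Above a planar Lipschitz graph it reduces to a dyadic count for the curvature measure of the geodesic (Proposition 5.5). This gives $\log(1/t)$ for corners, $t^{-1/3}$ for smooth strictly convex arcs, and all intermediate powers.

These results determine the order of $\Xi_D$. They do not determine $p_D$ up to a bounded factor, so they do not contain the exact boundary factors of [MS, Se]. We do not know the best power of $L$ in (1.3). Some hypothesis on $D$ is necessary: if $D$ is the complement of a fine lattice, then $\Xi_D=0$ while $\mathcal B_D$ is large.

For the upper bounds we must produce a good path in (1.1). We choose it among the flow lines of Nelson's current velocity [Ne] of the conditioned Brownian bridge. Their kinetic energy and the Fisher information satisfy an identity familiar from Schrödinger bridges [CGP]. The main work is to bound the dyadic sum by these two quantities. Hardy's inequality alone is insufficient, since a fast path spends almost no time near a thin obstacle. In Hadamard domains we use a degree argument together with Hajłasz's pointwise approach to Hardy inequalities [Haj]. In Lipschitz domains we show that flow lines grazing the boundary fill a thin set.

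Section 2 contains preliminaries. Upper bounds are proved in Section 3 and lower bounds in Section 4. Section 5 combines them and treats examples.

## 2. Preliminaries

### 2.1. Notation

The letters $c,C$ denote positive constants, depending only on $n$ unless stated otherwise, and $f\approx g$ means $cg\le f\le Cg$. We fix $x,y$, write $d=d_D(x,y)$, and omit $D,x,y$ from $\Xi$ and $\mathcal B$. Both are invariant under Brownian scaling, so we usually take $t=1$ and write $\Xi=\Xi(1)$. Put
$$X(\gamma)=\frac14\Big(\int_0^1|\dot\gamma|^2-d^2\Big),\qquad S_\lambda(\gamma)=\sum_{I\in\mathcal I}e^{-\lambda\delta_\gamma(I)^2/|I|},$$
so that $\mathcal B(1/\lambda)=\inf(\lambda X+S_\lambda)$.

Let $\mathcal W$ be the family of maximal intervals of $\mathcal I$. These are $[2^{-k-1},2^{-k}]$, $k\ge1$, and their reflections about $1/2$. For $J\in\mathcal W$, let $J^*$ be the union of $J$ and its right neighbour, and let $S_\lambda(\gamma,J)$ be the part of the sum over $I\subset J$. With $\sigma=\sigma(s)=s(1-s)$ we have $|J|/2\le\sigma\le2|J|$ on $J$, and $|J|/4\le\sigma\le4|J|$ on $J^*$.

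**Lemma 2.1.** *Let $\vartheta>0$ be measurable, and suppose that $\vartheta(s)\le\delta(\gamma(u))^2+s-u$ whenever $u\in J$ and $u\le s\in J^*$. Then $S_\lambda(\gamma,J)\le C_\lambda\int_{J^*}ds/\vartheta$.*

*In particular, if $\vartheta>0$ is $1$-Lipschitz on $[0,1]$ and $\delta(\gamma)^2\ge c\vartheta$, then $S_\lambda(\gamma)\le C_{\lambda,c}\int_0^1ds/\vartheta$.*

*Proof.* For $I\subset J$, let $I'\subset J^*$ be the interval of length $|I|/2$ adjacent to $I$ on the right. On $I'$ we have $\vartheta\le\delta_\gamma(I)^2+2|I|$. Hence the term of $I$ is at most $C_\lambda|I|^{-1}\int_{I'}e^{-\lambda\vartheta/|I|}$. Now sum, using $\sum_j2^je^{-\lambda2^j\vartheta}\le C/(\lambda\vartheta)$. ∎

### 2.2. The conditioned bridge and its flow lines

Let $G$ be a bounded smooth domain with $x,y\in G$ and $\overline G\subset D$. The number
$$\xi=\log\frac{q_D(1,x,y)}{p_G(1,x,y)}$$
decreases to $\Xi$ as $G$ exhausts $D$. For $0<s<1$ put
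$$p_1=p_G(s,x,z),\quad p_2=p_G(1-s,z,y),\quad w=\Big(\frac{p_1p_2}{p_G(1,x,y)}\Big)^{1/2},\quad\phi=\frac12\log\frac{p_2}{p_1}.$$
Then $w(s,\cdot)^2$ is the density at time $s$ of the bridge conditioned to stay in $G$. By boundary regularity and Hopf's lemma, $w$ and $\phi$ are smooth on $(0,1)\times\overline G$. We extend $w$ by zero. Adding and subtracting the heat equations for $we^{\pm\phi}$ gives
$$\partial_sw=-2\nabla w\cdot\nabla\phi-w\Delta\phi,\qquad\partial_s\phi+|\nabla\phi|^2=-\Delta w/w.$$

The first equation is the continuity equation for $w^2$ with velocity $2\nabla\phi$. Evaluated on $\partial G$, it shows that this velocity is tangent to $\partial G$. So through each point of $(0,1)\times G$ passes exactly one *flow line* $\Gamma:(0,1)\to G$, solving $\dot\Gamma=2\nabla\phi(s,\Gamma)$. Choose $\Gamma(1/2)$ at random with density $w(1/2,\cdot)^2$. Then $\Gamma(s)$ has density $w(s,\cdot)^2$ for every $s$, and the second equation yields
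$$\frac d{ds}\mathbb E\,\phi(s,\Gamma(s))=\frac14\mathbb E|\dot\Gamma(s)|^2+\int|\nabla w(s,z)|^2dz.\tag{2.1}$$

### 2.3. CAT(0) domains

Here and in Lemmas 3.1–3.5, $D$ is a bounded Lipschitz domain with CAT(0) closure. Then $D=\operatorname{int}\overline D$, and $d_D$ extends to the length metric of $\overline D$, which induces the Euclidean topology.

We use the following standard facts [BH, Chapters II.1–II.2]. Geodesics are unique and depend continuously on their endpoints. The distance between two constant-speed geodesics is a convex function of the parameter. For a unit-speed geodesic $\alpha$, the function $d_D(x,\alpha(u))^2-u^2$ is convex.

Let $\ell:[0,1]\to\overline D$ be the constant-speed geodesic from $x$ to $y$, and set
$$\psi_1=\frac{d_D(x,z)^2}{4s},\quad\psi_2=\frac{d_D(z,y)^2}{4(1-s)},\quad\psi=\frac{\psi_1-\psi_2}2,\quad U=\psi_1+\psi_2-\frac{d^2}4.$$
Each $\psi_i(s,\cdot)$ is convex on Euclidean balls contained in $D$. A geodesic ending at $z\in D$ ends with a segment, which provides a smooth majorant of $\psi_i$ touching it at $z$. Thus $\psi_i$ is $\mathcal C^1$ in $D$. The vector $2\nabla\psi_1(s,z)$ is the final velocity of the geodesic from $x$ to $z$ parametrized by $[0,s]$. Moreover $\partial_s\psi_1=-|\nabla\psi_1|^2$ and $\partial_s\psi_2=|\nabla\psi_2|^2$.

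Consequently, for a path $\gamma$ in $D$,
$$e_\gamma:=\frac14|\dot\gamma|^2-\frac d{ds}\psi(s,\gamma)=\frac12\Big|\frac{\dot\gamma}2-\nabla\psi_1\Big|^2+\frac12\Big|\frac{\dot\gamma}2+\nabla\psi_2\Big|^2\ge\frac14|\nabla U|^2.\tag{2.2}$$
If $\gamma$ is Lipschitz and joins $x$ to $y$, then $\int_0^1e_\gamma=X(\gamma)$.

The function $U(s,\cdot)$ is nonnegative and vanishes at $\ell(s)$. Along a unit-speed geodesic issuing from $\ell(s)$, the function $U-u^2/4\sigma$ is therefore convex and nondecreasing. This gives
$$\frac{|z-\ell(s)|^2}{4\sigma}\le U\le2\sigma|\nabla U|^2,\qquad|\nabla U|\ge\frac{|z-\ell(s)|}{2\sigma}.\tag{2.3}$$
Finally, if $B(z,R)\subset D$, then monotonicity of $\nabla U$, used on the cone of half-angle $\pi/3$ around $\nabla U(z)$, shows that
$$|\nabla U|\ge\tfrac12|\nabla U(z)|\quad\text{on a subset of }B(z,R)\text{ of measure }cR^n.\tag{2.4}$$

**Lemma 2.2.** *If $f$ is Lipschitz on $\mathbb R^n$ and vanishes outside $D$, then for $z_0\in\partial D$ and $R>0$,*
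$$\int_{R<|z-z_0|<2R}|f|\le CR\int_{B(z_0,2R)}|\nabla f|.$$

*Proof.* Suppose that the sides of a Euclidean triangle lie in $D$. The triangle is its own comparison triangle, so the CAT(0) inequality shows that all its chords lie in $\overline D$. The same holds for small translates, so the solid triangle lies in $D$.

Hence the boundary of every equilateral triangle $T$ centred at $z_0$ meets $D^c$, and $|f|\le\int_{\partial T}|\nabla f|$ at the vertices. Average over all rotations of $T$ and over circumradii in $[R,2R]$. ∎

## 3. Upper bounds

### 3.1. Hadamard domains

The first lemma shows that an obstacle passed by a geodesic remains visible in $U$ at later times.

**Lemma 3.1.** *Suppose that $\overline B(z,R)\subset D$ and that $|\nabla U(s,\cdot)|\le R/\tau$ on this ball. Let $\alpha_z:[0,s]\to\overline D$ be the geodesic from $x$ to $z$. Then $\tau/8<s$, and $\delta(\alpha_z(u))\ge R/2$ for $u\in[s-\tau/8,s]$.*

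*Proof.* Let $B=B(z,R)$ and $z'\in\partial B$. The function $g(u)=d_D(\alpha_{z'}(u),\alpha_z(u))$ is convex, and $g(s)=R$. Since $\nabla\psi_2$ is monotone,
$$g'(s-)=\frac2R(z'-z)\cdot\big(\nabla\psi_1(z')-\nabla\psi_1(z)\big)\le2|\nabla U(z')-\nabla U(z)|\le\frac{4R}\tau.$$
Thus $g(u)\ge R/2$ whenever $s-u\le\tau/8$. As $g(0)=0$, this forces $\tau/8<s$.

For such $u$, consider the map $\Phi_u:\overline B\to\overline D$, $\Phi_u(z')=\alpha_{z'}(u)$. The point $\alpha_z(u)$ never lies in $\Phi_u(\partial B)$, and $\Phi_s$ is the identity. Hence $\Phi_u$ has Brouwer degree one at $\alpha_z(u)$.

The set $\{z''\in\overline D:d_D(z'',\alpha_z(u))<R/2\}$ is connected and misses $\Phi_u(\partial B)$, so the degree is one at each of its points. These points are therefore interior points of $\Phi_u(\overline B)\subset\overline D$, and they lie in $D$. It follows that $\delta(\alpha_z(u))\ge R/2$. ∎

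Define
$$r(s,z)=\sup\{R:\ \overline B(z,R)\subset D,\ |\nabla U(s,\cdot)|\le1/R\text{ on }\overline B(z,R)\}.$$
Below, $M$ is the uncentred Hardy–Littlewood maximal operator.

**Lemma 3.2.** *For every $\mathcal C^1$ path $\gamma:J^*\to D$,*
$$S_1(\gamma,J)\le C\int_{J^*}\big(e_\gamma+r(s,\gamma(s))^{-2}\big)ds.$$

*Proof.* Put $f=|\dot\gamma-2\nabla\psi_1(\cdot,\gamma)|\mathbf 1_{J^*}$ and $\varrho(s)=\min\{r(s,\gamma(s)),1/Mf(s)\}$. Fix $u\in J$ and $s\in J^*$ with $0\le s-u\le\varrho(s)^2/8$. Let $\alpha:[0,s]\to\overline D$ be the geodesic from $x$ to $\gamma(s)$.

Lemma 3.1, with $R\uparrow\varrho(s)$ and $\tau=R^2$, gives $\delta(\alpha)\ge\varrho(s)/2$ on $[u,s]$. On this interval $\dot\alpha=2\nabla\psi_1(\cdot,\alpha)$. As long as $|\gamma-\alpha|<\varrho(s)/2$, monotonicity of $\nabla\psi_1$ gives $|\gamma-\alpha|'\ge-f$. Going backwards from $s$, we obtain by continuity
$$|\gamma(u)-\alpha(u)|\le\int_u^sf\le(s-u)Mf(s)\le\varrho(s)/8.$$
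Hence $\delta(\gamma(u))\ge\varrho(s)/4$.

So Lemma 2.1 applies with $\vartheta=\varrho^2/16$. To finish, note that $\int(Mf)^2\le C\int f^2\le C\int_{J^*}e_\gamma$ by (2.2). ∎

**Lemma 3.3.** *For every $s\in(0,1)$,*
$$\int\frac{w^2}{r^2}\,dz\le C\int\big(|\nabla w|^2+|\nabla U|^2w^2\big)dz.$$

*Proof.* Let $g=|\nabla w|+|\nabla U|w$, extended by zero. Fix $z\in D$ and write $r=r(s,z)$. We claim that there is a set $E\subset B(z,5r)$ with $|E|\ge cr^n$ and $\int_Ew\le Cr\int_{B(z,5r)}g$.

If $\overline B(z,3r)$ meets $\partial D$, this is Lemma 2.2. Otherwise $|\nabla U|>1/(2r)$ at some point of $\overline B(z,2r)$, and (2.4) provides a set $E$ on which $w\le4rg$.

By [GT, Lemma 7.16], $w(z)$ differs from the mean of $w$ over $E$ by at most
$$C\int_{B(z,5r)}|z-z'|^{1-n}|\nabla w(z')|\,dz'\le CrMg(z).$$
Hence $w/r\le CMg$, and the maximal theorem completes the proof. ∎

Now put
$$m(s)=\mathbb E\,e_\Gamma(s)+\int|\nabla w|^2dz-\frac n{4\sigma},\qquad m(I)=\int_Im\,ds.$$

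**Lemma 3.4.** *We have $m\ge0$ and $\int_0^1m\le\xi$.*

*Proof.* Use the variable $\zeta=(z-\ell(s))/\sqrt\sigma$, and set
$$d\nu=(4\pi)^{-n/2}e^{-|\zeta|^2/4}d\zeta,\qquad f(\zeta)=(4\pi\sigma)^{n/4}e^{|\zeta|^2/8}w(s,z).$$
Then $\int f^2d\nu=1$. Integration by parts and (2.2) give
$$\sigma m\ge\int|\nabla f|^2d\nu+\frac14\int\Big(\sigma|\nabla U|^2-\frac{|\zeta|^2}4\Big)f^2d\nu.\tag{3.1}$$
The last integrand is nonnegative by (2.3), so $m\ge0$.

Let $h_1=p_1/q_D(s,x,\cdot)$, $h_2=p_2/q_D(1-s,\cdot,y)$ and
$$H(s)=\frac12\mathbb E\log\frac{h_2}{h_1}(s,\Gamma(s))=\mathbb E(\phi-\psi)(s,\Gamma(s))-\frac n4\log\frac s{1-s}.$$
By (2.1) and (2.2), $H'=m$.

Let $s\to0$. Since $p_2\log h_2$ is continuous on $[0,\frac12]\times\overline G$, we have $\mathbb E\log h_2\to-\xi$. Also $\log h_1\le(d_D(x,z)^2-|x-z|^2)/4s$. This bound vanishes near $x$ and is $O(1/s)$ elsewhere, where $w^2$ is exponentially small. Thus $\limsup\mathbb E\log h_1\le0$, and $H(0+)\ge-\xi/2$. By symmetry $H(1-)\le\xi/2$. ∎

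Lemmas 3.2 and 3.3, together with (2.2), imply
$$\mathbb E\Big[\int_Je_\Gamma+S_1(\Gamma,J)\Big]\le C\big(1+m(J^*)\big),\qquad J\in\mathcal W.\tag{3.2}$$
The constant term cannot be summed over $\mathcal W$. Where $m$ is small we will therefore use the geodesic in place of a flow line.

**Lemma 3.5.** *Let $g_J=\delta_\ell(J)/\sqrt{|J|}$. There is $A_1=A_1(n)\ge1$ such that $\sum_{J\in\mathcal W}e^{-A_1g_J^2}\le C\xi$.*

*Proof.* We first show that, for $A_0=A_0(n)$ large and every $g\ge1$,
$$\sigma m(s)\le e^{-A_0g^2}\quad\Longrightarrow\quad\delta(\ell(u))\ge g\sqrt\sigma\ \text{ for }u\in[s-\sigma/16,s].\tag{3.3}$$
Assume the left-hand side. Since $f\ge0$ and $\int f^2d\nu=1$, the Gaussian Poincaré inequality and (3.1) give $\int(f-1)^2d\nu\le4e^{-A_0g^2}$. Hence
$$\int_{|\zeta|\le5g}\Big[(f-1)^2+|\nabla f|^2+\Big(\sigma|\nabla U|^2-\frac{|\zeta|^2}4\Big)f^2\Big]d\zeta\le Ce^{(7-A_0)g^2}.$$
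For large $A_0$, Lemma 2.2, applied at unit scale in $\zeta$, excludes boundary points with $|\zeta|\le3g$. So this ball lies in $D$.

Suppose that $\sqrt\sigma|\nabla U|>4g$ at a point with $|\zeta|\le2g$. By (2.4), $\sigma|\nabla U|^2-|\zeta|^2/4\ge1$ on a subset of $\{|\zeta|\le3g\}$ of measure $c$. This again contradicts the last display. So Lemma 3.1 applies with $z=\ell(s)$, $R=2g\sqrt\sigma$ and $\tau=\sigma/2$, which proves (3.3).

Let $u\in J$ realize $\delta_\ell(J)$, and take $g=1+2g_J$. The conclusion of (3.3) fails for every $s\in[u,u+|J|/64]$. Therefore $m(J^*)\ge ce^{-8A_0g_J^2}$. Sum over $J$ and use Lemma 3.4. ∎

**Theorem 3.6.** *There are $A,C$, depending only on $n$, such that $\inf_\gamma\,(X(\gamma)+S_A(\gamma))\le C\,\Xi$ in every Hadamard domain.*

*Proof.* If $D_k\uparrow D$, then $p_{D_k}\uparrow p_D$, $d_{D_k}\downarrow d_D$ and $\delta_{D_k}\le\delta_D$. So we may assume that $D$ is as in Section 2.3, and it suffices to prove the bound with $\xi$ in place of $\Xi$.

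Put $A=4A_1$ and $C_1=4(64+2n)$. Call $J\in\mathcal W$ *quiet* if $g_J^2\ge32C_1$ and $m(J)\le1$. By Lemmas 3.4 and 3.5, at most $C\xi$ intervals are not quiet.

Let $J_1,\dots,J_k$ be a maximal block of consecutive non-quiet intervals, with quiet neighbours $J_0$ and $J_{k+1}$. Choose $s_-$ in the last quarter of $J_0$ and $s_+$ in the first quarter of $J_{k+1}$, with $\sigma m\le8$ at both times. By (2.2) and (2.3),
$$\mathbb E\,U(s_\pm,\Gamma(s_\pm))\le8\sigma m+2n\le C_1/4.$$
By Markov's inequality and (3.2), there is a flow line with $U(s_\pm,\Gamma(s_\pm))\le C_1$ and
$$\sum_{i=0}^{k+1}\Big(\int_{J_i}e_\Gamma+S_1(\Gamma,J_i)\Big)\le C\sum_{i=0}^{k+1}\big(1+m(J_i^*)\big).\tag{3.4}$$
Let $\gamma=\Gamma$ on $[s_-,s_+]$. On $[s_--|J_0|/4,s_-]$ and $[s_+,s_++|J_{k+1}|/4]$, let $\gamma-\ell$ interpolate linearly between $\Gamma(s_\pm)-\ell(s_\pm)$ and zero. Do this for every block, and put $\gamma=\ell$ elsewhere. The right-hand sides of (3.4) add up to at most $C\xi$.

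Consider a left transition interval, of length $\tau=|J_0|/4$, and put $h=\Gamma(s_-)-\ell(s_-)$. By (2.3),
$$|h|^2\le8C_1|J_0|\le\delta_\ell(J_0)^2/4.$$
On $J_0$ the geodesic has constant velocity $V$. Since $\psi-\psi_1+U/2$ is constant and $\psi_1$ is convex,
$$\psi(s_-,\ell(s_-)+h)-\psi(s_-,\ell(s_-))\ge\tfrac12V\cdot h-\tfrac12C_1.$$
As $e_\ell=0$, the integral of $e_\gamma$ over the transition is at most $|h|^2/4\tau+C_1/2\le C$. Right transitions are symmetric. Thus $X(\gamma)\le C\xi$.

At each time, either $\gamma$ follows one of the chosen flow lines, or the time belongs to a quiet $J$ and $\delta(\gamma)\ge\delta_\ell(J)/2$. Hence, by (3.4) and Lemma 3.5,
$$S_A(\gamma)\le C\xi+\sum_{J\text{ quiet}}\sum_{j\ge0}2^je^{-2^jA_1g_J^2}\le C\xi.\qquad∎$$

### 3.2. Lipschitz domains

Let $D$ be a Lipschitz domain with compact boundary. Then $d_D(z,z')\le C|z-z'|$, and Hardy's inequality
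$$\int f^2/\delta^2\le C\int(|\nabla f|^2+f^2)$$
holds on $H_0^1(D)$. There are also $\kappa,r_0\in(0,1)$, a finite Borel partition $\overline D=\bigcup D_i$ and unit vectors $\nu_i$ such that
$$B(z+k\nu_i,\kappa k)\subset D\quad\text{for }z\in\overline D,\ \operatorname{dist}(z,D_i)\le r_0,\ 0<k\le r_0.\tag{3.5}$$
Patching the $\nu_i$ by a partition of unity, and decreasing $r_0$, gives a Lipschitz field $Z$ with $|Z|\le1$ such that
$$z+hZ(z)\in D,\quad\delta(z+hZ(z))\ge c(\delta(z)+h)\qquad(z\in\overline D,\ 0<h\le r_0).\tag{3.6}$$

**Theorem 3.7.** *Let $A,R_0>0$. There is $C=C(D,A,R_0)$ such that, for $t\le1$ and $x,y\in D\cap B(0,R_0)$,*
$$\mathcal B(At)\le CL^3\big(\Xi(t)+CL\big),$$
*with $L$ as in (1.3).*

*Proof.* In this proof constants may depend on $D,A,R_0$. Dilate by $K=t^{-1/2}$, so that the time becomes $1$. Then $d\le CK$, $K^2\le e^L$ and $\delta(x),\delta(y)\ge e^{-L}$. Properties (3.5) and (3.6) hold with $Kr_0$ in place of $r_0$, and $|\nabla Z|\le C/K$. Hardy's inequality keeps its constant.

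Put $\chi(s,z)=\frac d2d_D(x,z)-\frac{d^2}4s$. For a path in $\overline D$ and $I=[s,s']$ define
$$X_I(\gamma)=\frac14\int_I|\dot\gamma|^2-\chi(s',\gamma(s'))+\chi(s,\gamma(s))\ \ge\ \frac14\int_I(|\dot\gamma|-d)^2.$$
This is additive in $I$, and $X_{[0,1]}=X$ for paths from $x$ to $y$. If $X_I\le1$, then
$$\operatorname{diam}\gamma(I)\le CK|I|+2\sqrt{|I|}.\tag{3.7}$$
Fix $c_0<1/4$ so small that the right-hand side is at most $Kr_0/2$ for $|I|\le c_0$ and all $K\ge1$. Let $\varepsilon=c_0K^{-2}$ and $I_0=[\varepsilon,1-\varepsilon]$.

*Step 1: the energy bound.* Choose $G$ with $\xi\le\Xi+1$, and put
$$F=\int_{I_0}\int|\nabla w|^2dz\,ds,\qquad Y=|\Gamma(\varepsilon)-x|^2+|\Gamma(1-\varepsilon)-y|^2.$$
We have
$$\phi=\tfrac12\log p_G(1,x,y)-\log(p_1/w)=\log(p_2/w)-\tfrac12\log p_G(1,x,y).$$
At time $\varepsilon$, Jensen's inequality and $p_G\le p$ give
$$\int w^2\log\Big(\frac{p_1}we^{|z-x|^2/8\varepsilon}\Big)\le\frac12\log\int p_1^2\,e^{|z-x|^2/4\varepsilon}\le CL.$$
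The same holds for $p_2$ at time $1-\varepsilon$. Integrating (2.1), we get
$$\mathbb E\Big[\frac14\int_{I_0}|\dot\Gamma|^2+\frac Y{8\varepsilon}\Big]+F\le\frac{d^2}4+\Xi+CL.$$
Furthermore,
$$X_{I_0}(\Gamma)\le\frac14\int_{I_0}|\dot\Gamma|^2-\frac{d^2}4+Cd\sqrt Y,\qquad Cd\sqrt Y\le\frac Y{16\varepsilon}+C.$$
Therefore
$$1+\mathbb E\Big[X_{I_0}(\Gamma)+\frac Y{16\varepsilon}\Big]+F\le\Xi+CL=:\Lambda.\tag{3.8}$$

*Step 2: neighbouring paths stay apart.* Let $0<\eta\le\kappa/10$. An interval $I\subset I_0$ with $|I|\le c_0$ is *good* for $\gamma$ if
$$\int_I|\dot\gamma-V_I|^2\le\eta^2\quad\text{and}\quad X_I(\gamma)\le\eta^2/8,$$
where $V_I$ is the mean of $\dot\gamma$ over $I$. Otherwise it is *bad*. Subintervals of good intervals are good.

Suppose that $I=[s-\tau,s+\tau]$ is good for two paths $\gamma,\gamma'$ in $D$, and that $\gamma'(s)=\gamma(s)+k\nu_i\in D_i$ with $\eta\sqrt\tau\le k\le\sqrt\tau$. We claim that, with $c_1\in(0,\frac12)$ independent of $\eta$,
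$$\delta(\gamma'(u))\ge\kappa k/2\qquad\text{for }|u-s|\le c_1\tau.\tag{3.9}$$

Let $V$ be the mean velocity of $\gamma$ on $I$. Take $|u-s|\le\tau/2$ and $j\in B(k\nu_i,\kappa k)$. Let $\theta$ be the tent function equal to $1$ at $u$ and to $0$ at the ends of $I$. By (3.5), $\gamma+\theta j$ is a path in $D$. Its excess $X_{I'}$ is nonnegative on each of the two parts $I'$ into which $u$ divides $I$. Expanding these two inequalities, and using $\eta\le k/\sqrt\tau$, we obtain
$$\big|\chi(u,\gamma(u)+j)-\chi(u,\gamma(u))-\tfrac12V\cdot j\big|\le Ck^2/\tau.$$

Now let $j(u)=\gamma'(u)-\gamma(u)$. Let $I'$ be an interval with endpoint $s$ and length at most $\tau/2$, on which $|j-k\nu_i|\le\kappa k/2$. Then
$$\eta^2\ge X_{I'}(\gamma')-X_{I'}(\gamma)\ge\frac14\int_{I'}|j'|^2+\frac12\int_{I'}(\dot\gamma-V)\cdot j'-\frac{Ck^2}\tau.$$
Hence $\int_{I'}|j'|^2\le Ck^2/\tau$, and $|j(u)-k\nu_i|\le Ck\sqrt{|u-s|/\tau}$ on $I'$. By continuity, $|j(u)-k\nu_i|\le\kappa k/2$ for $|u-s|\le c_1\tau$. Now (3.5) gives (3.9).

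*Step 3: grazing lines fill a thin set.* Say that $\Gamma$ *grazes at* $(s,\tau)$ if $[s-\tau,s+\tau]$ is good and $\delta(\Gamma(u))\le2\eta\sqrt\tau$ for some $|u-s|\le c_1\tau$. Fix $(s,\tau)$. Let $E_i$ be the set of positions $\Gamma(s)\in D_i$ of grazing flow lines. Let $E$ be the set of positions of the flow lines for which $[s-\tau,s+\tau]$ is bad.

By (3.9), if $z\in E_i$ and $5\eta\sqrt\tau/\kappa\le k\le\sqrt\tau$, then $z-k\nu_i\in E\cup G^c$. This has two consequences. First, comparing $w(z)$ with $w(z-k\nu_i)$ for $k\in[\sqrt\tau/2,\sqrt\tau]$ gives
$$w(z)^2\le\frac4{\sqrt\tau}\int_0^{\sqrt\tau}\big(\mathbf 1_Ew^2+\tau|\nabla w|^2\big)(z-k\nu_i)\,dk,\qquad z\in E_i.$$
Second, $E_i$ meets each segment of length $\sqrt\tau$ parallel to $\nu_i$ in a set of diameter at most $5\eta\sqrt\tau/\kappa$. Integrate over $E_i$, apply Fubini's theorem and sum over $i$:
$$\mathbb P(\Gamma\text{ grazes at }(s,\tau))\le C\eta\Big(\mathbb P([s-\tau,s+\tau]\text{ is bad})+\tau\int|\nabla w(s,z)|^2dz\Big).\tag{3.10}$$

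*Step 4: counting bad intervals.* Let $N$ be the largest number of non-overlapping bad intervals for $\Gamma$. It is a bounded random variable, since $\dot\Gamma$ is uniformly bounded on $I_0$.

Let $I$ be bad with $X_I\le\eta^2/8$. It contains a good interval $I'$ with $\int_{I'}|\dot\Gamma-V_{I'}|^2=\eta^2$. The chord of $\Gamma$ over $I'$ must leave $D$, since otherwise its excess would equal $X_{I'}(\Gamma)-\eta^2/4<0$. At a time $u$ when the chord is outside $D$, the Cauchy–Schwarz inequality gives
$$\delta(\Gamma(u))\le\eta\sqrt{\tau'},\qquad\tau'=\operatorname{dist}(u,\partial I').$$
If $\tau'\le K^{-2}$, then (3.7) yields $\int_I\delta(\Gamma)^{-2}\ge c$. Otherwise take a dyadic number $\tau\in(\tau'/4,\tau'/2]$. Then $\Gamma$ grazes at $(s,\tau)$ whenever $|s-u|\le c_1\tau$. Consequently
$$N\le\frac{8X_{I_0}(\Gamma)}{\eta^2}+C\int_{I_0}\frac{ds}{\delta(\Gamma)^2}+C\sum_\tau\frac1\tau\big|\{s:\Gamma\text{ grazes at }(s,\tau)\}\big|,$$
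where $\tau$ runs over at most $CL$ dyadic numbers.

By greedy selection, $|\{s:[s-\tau,s+\tau]\text{ is bad}\}|\le4\tau N$. So (3.8), (3.10) and Hardy's inequality imply
$$\mathbb EN\le C\eta^{-2}\Lambda+C\eta L(\mathbb EN+\Lambda).$$
Taking $\eta=c/L$ with $c$ small, we obtain $\mathbb EN\le CL^2\Lambda$.

*Step 5: construction of the path.* Moving a shortest path $\ell$ by $r_0\min(s,1-s)Z(\ell(s))$ produces a path with speed at most $CK$ and with $\delta\ge ce^{-L}$. By Lemma 2.1, $\mathcal B(A)\le Ce^{2L}$. We may therefore assume that $\Lambda\le e^{2L}$.

Choose a flow line with $X_{I_0}(\Gamma)+Y/\varepsilon+N/L^2\le C\Lambda$. Outside $I_0$, replace it by constant-speed shortest paths from $x$ and to $y$. Then
$$X(\Gamma)+\int_{[0,1]\setminus I_0}|\dot\Gamma|^2+K^{-2}\int_0^1|\dot\Gamma|^2\le C\Lambda.\tag{3.11}$$
For $b=ce^{-4L}<\varepsilon$ we have $\delta(\Gamma)\ge\sqrt b$ on $[0,b]\cup[1-b,1]$.

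Divide $I_0$ successively into longest possible good intervals of length at most $c_0/2$. Two consecutive ones have a bad union unless the first has length $c_0/2$. So there are at most $2N+C$ of them. Let $\Pi$ consist of their endpoints and of $0,b,1-b,1$. Put
$$\vartheta=b+\operatorname{dist}(\cdot,\Pi),\qquad h(s)=\min\Big\{\frac s{\sqrt b},\frac{1-s}{\sqrt b},\sqrt{\vartheta(s)}\Big\},\qquad\gamma=\Gamma+hZ(\Gamma).$$
Then $\int(\dot h^2+1/\vartheta)\le CL(N+1)\le CL^3\Lambda$. By (3.6), $\delta(\gamma)^2\ge c\vartheta$, so Lemma 2.1 gives $S_{1/A}(\gamma)\le CL^3\Lambda$.

Write $\gamma-\Gamma=j_0+j_1$, where $j_0=\min(h,\sqrt b)Z(\Gamma)$. By (3.11), $\int(|j_0'|^2+|j_1'|^2)\le CL^3\Lambda$. It remains to bound the cross terms in the energy of $\gamma$.

Outside $I_0$, use Cauchy–Schwarz and (3.11). On $I_0$ we have $|\dot\Gamma\cdot j_0'|\le CK^{-2}|\dot\Gamma|^2$. Finally, $j_1$ vanishes on $\Pi$, so on each good interval $I$ of the partition
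$$\int_I\dot\Gamma\cdot j_1'=\int_I(\dot\Gamma-V_I)\cdot j_1'\le\eta^2+\int_I|j_1'|^2.$$
Hence $X(\gamma)\le CL^3\Lambda$, which completes the proof. ∎

## 4. Lower bounds

In this section $D$ is an arbitrary domain. Let $\beta$ be the Brownian bridge from $0$ to $0$ on $[0,1]$ associated with $\Delta$, and let $\gamma$ be an $H^1$ path in $D$ from $x$ to $y$.

**Lemma 4.1.** *For $J\in\mathcal W$, the event $\Omega_J=\{|\beta(s)|\le\delta(\gamma(s))/2\text{ for all }s\in J\}$ satisfies*
$$\mathbb P(\Omega_J)\ge e^{-CS_c(\gamma,J)}.$$

*Proof.* Put $g^2=\delta_\gamma(J)^2/|J|$. The Gaussian maximal inequality gives $\mathbb P(\Omega_J^c)\le Ce^{-cg^2}$. This proves the claim when $g$ exceeds a dimensional constant.

For the remaining $g$ we have $1+N\le CS_c(\gamma,J)$, where $N$ is the number of dyadic $I\subset J$ with $\delta_\gamma(I)^2<|I|$. So it suffices to prove $\mathbb P(\Omega_J)\ge e^{-C(1+N)}$.

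The maximal dyadic $I\subset J$ with $\delta_\gamma(I)^2\ge|I|$ partition $J$ into intervals $I_k=[s_{k-1},s_k]$, $1\le k\le N+1$. Write $|I_k|=2^{-j_k}|J|$ and $j_0=0$. Let $16r_k^2$ be the length of the shortest of these intervals containing $s_k$. The event $\Omega_J$ occurs if:

- $|\beta(s_k)|\le r_k$ for every $k$, and
- on each $I_k$, the bridge stays within $\sqrt{|I_k|}/4$ of its chord.

The conditions in the second item are independent of one another and of the values $\beta(s_k)$. Each has probability $c$.

On the set described in the first item, the joint density of the $\beta(s_k)$ is at least $c^{N+2}|J|^{-n/2}\prod_k|I_k|^{-n/2}$. Hence this set has probability at least
$$c^{N+2}\,2^{-\frac n2\sum_{k=0}^N(j_{k+1}-j_k)_+}.$$
The ancestors of $I_{k+1}$ of generations $j_k,\dots,j_{k+1}-1$ have left endpoint $s_k$, and they are counted by $N$. So the sum in the exponent is at most $N$. ∎

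**Theorem 4.2.** *In every domain, $\Xi\le\inf_\gamma\big(X(\gamma)+CS_c(\gamma)\big)$, with $c,C$ depending only on $n$.*

*Proof.* The events $\Omega_J$ are closed, convex and symmetric. Royen's Gaussian correlation inequality [Ro] states that such sets are positively correlated under every centred Gaussian measure. After finite-dimensional approximation, it shows that $\Omega=\bigcap_J\Omega_J$ has probability at least $e^{-CS_c(\gamma)}$.

Let $h(s)=\gamma(s)-(1-s)x-sy$. If $\beta\in h+\Omega$, then the bridge from $x$ to $y$ stays in $D$. The Cameron–Martin formula, the symmetry of $\Omega$ and Jensen's inequality give
$$\frac{p_D(1,x,y)}{p(1,x,y)}\ge\mathbb P(\beta\in h+\Omega)\ge e^{-\frac14\int|\dot h|^2}\,\mathbb P(\Omega).$$
Since $\int|\dot h|^2=\int|\dot\gamma|^2-|x-y|^2$, the theorem follows. ∎

## 5. Two-sided estimates

### 5.1. General results

Note that $\mathcal B(t)\le\lambda\mathcal B(\lambda t)$ for $\lambda\ge1$, so the constant $A$ may be enlarged at the cost of enlarging $C$. Theorems 3.6, 3.7 and 4.2 now give the main results by scaling.

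**Theorem 5.1.** *There are $A=A(n)$ and $C=C(n)$ such that, for every Hadamard domain $D\subset\mathbb R^n$, all $t>0$ and all $x,y\in D$,*
$$\frac1C\,\mathcal B_D(t/A,x,y)\le\log\frac{(4\pi t)^{-n/2}e^{-d_D(x,y)^2/4t}}{p_D(t,x,y)}\le C\,\mathcal B_D(At,x,y).$$
*In particular, this holds with absolute constants in every simply connected planar domain.*

**Theorem 5.2.** *Let $D\subset\mathbb R^n$ be a Lipschitz domain with compact boundary, and let $R_0>0$. Then (1.3) holds for $t\le1$ and $x,y\in D\cap B(0,R_0)$, with $A=A(n)$ and $C=C(D,R_0)$.*

The dilation of time in these statements costs only a constant factor and a logarithmic term.

**Corollary 5.3.** *Let $L_0=\log\big(2+(d^2+t)/(\delta(x)\wedge\delta(y))^2\big)$. In every domain,*
$$\mathcal B(2t)\le3\mathcal B(t)+CL_0.$$
*In every Hadamard domain, $\Xi(t)+L_0\approx\mathcal B(t)+L_0$.*

*Proof.* Take $t=1$. Comparing each $I\notin\mathcal W$ with its parent gives
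$$S_{1/2}(\gamma)\le2S_1(\gamma)+\sum_{J\in\mathcal W}e^{-\delta_\gamma(J)^2/2|J|}.$$
Let $\delta_*=\delta(x)\wedge\delta(y)$. If $8|J|(1+d^2+4X(\gamma))\le\delta_*^2$, then $\delta_\gamma(J)\ge\delta_*/2$ by Cauchy–Schwarz. These terms add up to at most $C$. The number of the other terms is at most $CL_0+X(\gamma)$. This proves the first claim. The second follows by iteration from Theorem 5.1. ∎

For fixed $x,y$ and $t\le1$, the quantity $L_0$ is bounded. Thus $1+\Xi$ and $1+\mathcal B$ are comparable in Hadamard domains. In the Lipschitz domains of Theorem 5.2, if either $\Xi$ or $\mathcal B$ equals $t^{-a+o(1)}$ as $t\to0$, with $a>0$, then so does the other.

### 5.2. Examples

For convex domains the infimum over paths can be removed.

**Proposition 5.4.** *Let $D\subsetneq\mathbb R^n$ be any convex domain, let $\ell(s)=(1-s)x+sy$, and put*
$$\mathcal C(t)=\int_0^1\inf_{z\in D}\left\{\frac{|z-\ell(s)|^2}{t\sigma^2}+\frac t{\delta(z)^2}e^{-\delta(z)^2/t\sigma}\right\}ds.$$
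*Then for all $t>0$ and $x,y\in D$, with constants depending only on $n$,*
$$p(t,x,y)\,e^{-C\mathcal C(Ct)}\le p_D(t,x,y)\le p(t,x,y)\,e^{-c\,\mathcal C(ct)}.$$

*Proof.* It suffices to show that $c\,\mathcal C(1/2)\le\mathcal B(1)\le C\,\mathcal C(8)$.

For any path, the one-dimensional Hardy inequality gives
$$X(\gamma)=\frac14\int|\dot\gamma-\dot\ell|^2\ge c\int\frac{|\gamma-\ell|^2}{\sigma^2}.$$
Moreover,
$$S_1(\gamma)\ge\int_0^1\sum_{I\ni s}\frac{e^{-\delta(\gamma(s))^2/|I|}}{|I|}\,ds\ge c\int_0^1\frac{e^{-2\delta(\gamma)^2/\sigma}}{\delta(\gamma)^2}\,ds.$$
This proves the first inequality.

For the second, choose $s_J$ in the middle third of each $J\in\mathcal W$, and $z_J\in D$, so that the expression in braces for $t=8$ is at most four times the mean over $J$ of its infimum. Let $\gamma$ interpolate the points $(s_J,z_J)$ linearly. Then
$$X(\gamma)\le C\sum_J\frac{|z_J-\ell(s_J)|^2}{|J|}\le C\,\mathcal C(8).$$
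Since $\delta$ is concave, $\delta_\gamma(J)\ge\min\delta(z_{J'})$, where $J'$ runs over $J$ and its two neighbours. The inequality $\sum_{j\ge0}2^je^{-2^ja}\le Ca^{-1}e^{-a/2}$ now gives $S_1(\gamma)\le C\,\mathcal C(8)$. ∎

We turn to diffraction by a rough obstacle. Let $D=\{z\in\mathbb R^2:z_2>f(z_1)\}$ with $f$ Lipschitz, and fix $x,y\in D$ with $x_1<y_1$. The constant-speed geodesic $\ell:[0,1]\to\overline D$ follows the graph of the least concave majorant of $f$ on $[x_1,y_1]$ passing through $x$ and $y$. Its slope angle $\varphi$ is nonincreasing. Its *curvature measure* $\mu=-d\varphi$ is carried by the times at which $\ell$ touches $\partial D$.

**Proposition 5.5.** *For $t\le1$, with constants depending on $D,x,y$,*
$$1+\Xi(t)\approx1+N(t),\qquad N(t)=\#\{I\subset[0,1]\text{ closed dyadic}:\ |I|\,\mu(I)^2\ge t\}.$$

*Proof.* By Corollary 5.3 it suffices to estimate $\mathcal B(t)$. Call the intervals counted by $N=N(t)$ *bent*. They have length at least $t/\pi^2$.

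*Upper bound for $\mathcal B$.* The maximal non-bent dyadic intervals form a partition $\mathcal P$ with $N+1$ elements. Put
$$\vartheta(s)=\min_{I\in\mathcal P}\big(|I|+\operatorname{dist}(s,I)\big).$$
For $j\ge1$, the set $\{\vartheta\le2^{-j}\}$ lies within $2^{-j}$ of the bent intervals of length $2^{1-j}$. Hence $\int1/\vartheta\le C(1+N)$.

Let $\gamma=\ell+(0,h)$ with $h=\theta\sqrt{t\vartheta}$. Here $\theta$ is a fixed Lipschitz cutoff, vanishing at $0$ and $1$, and equal to one outside small neighbourhoods of these points on which $\delta(\ell)\ge c$. Then $\delta(\gamma)^2\ge ct\vartheta$, so the sum in (1.1) is at most $C(1+N)$ by Lemma 2.1. Also $\int_Ih\,d\mu\le t$ for $I\in\mathcal P$, and therefore
$$\int|\dot\gamma|^2-d^2\le\int\dot h^2+2d\int h\,d\mu\le Ct(1+N).$$

*Lower bound for $\mathcal B$.* Let $\gamma$ be any path. For $u<1$, let $T(u)$ be the first time at which $\gamma_1=\ell_1(u)$, and let $T(1)=1$. Write $\gamma(T(u))=\ell(u)+(0,H(u))$ and $h(u)=\delta(\gamma(T(u)))$. The function $H$ has bounded variation, is left-continuous on $(0,1)$, and satisfies $H\ge h$ on $\operatorname{supp}\mu$.

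Pairing the increments of $\gamma\circ T$ with $(\cos\varphi,\sin\varphi)$ and integrating by parts gives
$$\operatorname{length}(\gamma)-d\ge\int H\,d(-\sin\varphi)\ge c\int h\,d\mu.$$
Hence
$$\int|\dot\gamma|^2-d^2\ge\int(|\dot\gamma|-d)^2+c\int h\,d\mu.\tag{5.1}$$

Every bent $I$ satisfies $1\le\mu(I)\sqrt{|I|/t}$. Summing a geometric series, we see that at most $Ct^{-1}\int h\,d\mu$ bent intervals have $h^2>t|I|$ throughout $I$.

For any other bent $I$, choose $u\in I$ with $h(u)^2\le t|I|$. Assign to $I$ a dyadic interval $I'\ni T(u)$ of the same length, and put
$$\omega(I')=\frac1{|I'|}\int_{I'}(|\dot\gamma|-d)^2.$$
If $I'$ is assigned $k$ times, then $\gamma_1$ varies by at least $c(k-2)|I'|$ on $I'$. Thus $k\le C(1+\omega(I'))$.

If $I'\in\mathcal I$, it contributes at least $e^{-1}$ to the sum in (1.1). If $I'$ contains $0$ or $1$, then, with boundedly many exceptions, $\gamma$ travels a distance of at least $(\delta(x)\wedge\delta(y))/2$ on $I'$, and $\omega(I')\ge1$. Finally,
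$$\sum_{|I'|\ge t/\pi^2}\omega(I')\le\frac Ct\int(|\dot\gamma|-d)^2.$$
Together with (5.1), this proves $N\le C(1+\mathcal B(t))$. ∎

**Example 5.6.** If $\mu$ is a nonzero finite sum of atoms, then $\Xi(t)\approx\log(1/t)$ as $t\to0$.

Suppose instead that $\mu\ne0$ and $\mu([u-\rho,u+\rho])\approx\rho^\alpha$ for $u\in\operatorname{supp}\mu$ and $\rho\le1$, where $0<\alpha\le1$. The shortest bent intervals have length $\rho\approx t^{1/(1+2\alpha)}$, and $N(t)\approx\rho^{-\alpha}$. Hence, for small $t$,
$$\frac1{4\pi t}\exp\Big(-\frac{d^2}{4t}-Ct^{-\frac\alpha{1+2\alpha}}\Big)\le p_D(t,x,y)\le\frac1{4\pi t}\exp\Big(-\frac{d^2}{4t}-ct^{-\frac\alpha{1+2\alpha}}\Big).$$
The case $\alpha=1$ gives Buslaev's exponent $1/3$. Convex $\mathcal C^{1,\alpha}$ obstacles whose curvature is a Cantor measure of dimension $\alpha$ realize every exponent in $(0,1/3)$.
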